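\documentclass[10pt, twoside]{amsart}
\usepackage{amssymb, amsmath, hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[theo]{Remark}
\newtheorem{case}{Case}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\g}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\SL}{\mathrm{SL}_2(\Z)}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Eigenform Product Identities]{Eigenform Product Identities In All Weights And With Any Number Of Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when a product of Hecke eigenforms is an eigenform. Johnson \cite{J} found exactly 61 such identities with two factors of weight greater than $1$ on $\Gamma_1(N)$, and left weight $1$ open. We show that weight $1$ produces two infinite families of identities. Outside these families there is only a finite, effectively computable set of identities, even when the number of factors is arbitrary and each form has its own level. For a common level and weights greater than $1$ we give the complete list with any number of factors. It has 92 entries, generated by Johnson's 61 identities and five new ones.
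\end{abstract}
\maketitle

\section{Introduction}
This paper is about the solutions of
\begin{equation}\label{main}
h=f_1f_2\cdots f_r,\qquad r\ge 2,
\end{equation}
in Hecke eigenforms of positive integral weight. An \emph{eigenform of level $N$} is a form on $\Gamma_1(N)$ that is an eigenvector of the diamond operators and of every $T_n$, including those with $(n,N)>1$.

For $\SL$ and $r=2$ there are 16 solutions, by Duke \cite{D} and Ghate \cite{G00}. Emmons and Lanphier \cite{EL} treated $\SL$ with arbitrary $r$. Ghate \cite{G02} and Emmons \cite{E} studied two factors at square-free and at prime level, with a weaker notion of eigenform. Johnson \cite{J} proved that there are exactly 61 solutions in which $r=2$, the forms have a common level, and the weights exceed $1$. He raised the case of weight $1$, where his method gives no bound on the level. There are analogues for multiplicative power series \cite{X} and for Hilbert modular forms \cite{JZ,CGQZ}. In \cite{CGQZ} as well, the product of a weight $1$ Eisenstein series and a cusp form is left open.

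We remove all three of Johnson's restrictions. The set of solutions then becomes infinite, but only in one explicit way. Put
\[
\theta_3(z)=\sum_{x,y\in\Z}q^{x^2+xy+y^2},\qquad \theta_7(z)=\sum_{x,y\in\Z}q^{x^2+xy+2y^2},\qquad q=e^{2\pi iz}.
\]
For square-free $R>1$ let $A_R$ be the eigenform of weight $2$ on $\Gamma_0(R)$ with constant term $1$.

\begin{rmk}
We identify solutions of \eqref{main} that differ by scalars or by the order of the factors. A solution valid at several levels is counted once.
\end{rmk}

\begin{theo}\label{T1}
Let $n\in\{3,7\}$ and let $p$ be a prime that is inert in $\Q(\sqrt{-n})$. Then
\begin{equation}\label{family}
A_n(z)-A_n(pz)=\big(\theta_n(z)+\theta_n(pz)\big)\big(\theta_n(z)-\theta_n(pz)\big)
\end{equation}
is an identity between eigenforms of level $np$. Apart from these two families, \eqref{main} has only finitely many solutions. Here $r$, the weights and the characters are arbitrary, and the levels of $h,f_1,\dots,f_r$ are arbitrary and need not agree. The finite set is effectively computable.
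\end{theo}

Call an identity of level $N$ \emph{irreducible} if no product of at least two, but not all, of its factors is an eigenform of level $N$. Every identity arises from irreducible ones by repeated substitution.

\begin{theo}\label{T2}
There are exactly 92 solutions of \eqref{main} in which the forms have a common level and weights greater than $1$. Exactly 66 of them are irreducible: the 61 identities of \cite{J}, and
\begin{equation}\label{five}
\begin{gathered}
\Phi_{14,2}=A_2^2\,\Delta_{10,2},\quad \Phi_{14,3}=A_3^2\,\Phi'_{10,3},\quad
\Phi_{12,6}=A_6^3\,\Phi_{6,6},\quad \Phi_{10,10}=A_{10}^2\,\Phi_{6,10},\\
\Delta_{6,3}=G_2^{\chi_9}\,G_2^{\overline{\chi}_9}\,E_2^{\chi_3,\chi_3}.
\end{gathered}
\end{equation}
The 31 solutions with $r\ge3$ are listed in Table \ref{list}.
\end{theo}

The forms $\Delta_{k,N}$ and $\Phi_{k,N}$ are cuspidal newforms of weight $k$ and level $N$, and the forms $G$ and $E$ are Eisenstein series. See Section \ref{sec:list} for the notation.

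\begin{coro}
Under the hypotheses of Theorem \ref{T2} there are at most six factors. The weight of $h$ is at most $26$, and at most $14$ if the level exceeds $1$. These bounds are attained.
\end{coro}

Johnson observed that when $h$ has no constant term, the reciprocal of the constant term of an Eisenstein factor must be an algebraic integer. Gauss's lemma extends this to any number of factors. In weight $1$ the condition holds at infinitely many levels, so we apply it at other cusps as well, and we compare orders of vanishing and leading coefficients there. The same comparisons replace Johnson's computer elimination in the proof of Theorem \ref{T2}, although we quote his results for $r=2$ and some tables of newforms. We do not list the finite set of Theorem \ref{T1}; see Remark \ref{last}.

\section{Preliminaries}\label{sec:prelim}
For $f$ of weight $k$ and $\g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL$, put $f|\g=(cz+d)^{-k}f(\g z)$. This is a series in rational powers of $q$. Its least exponent is the \emph{order} of $f$ at $\g$, or at the cusp $a/c$. We say that $f$ \emph{vanishes} there if the order is positive. We call $f=\sum a_nq^n$ \emph{normalized} if $a_1=1$, and we write $L(f,s)=\sum_{n\ge1}a_nn^{-s}$. The trivial character modulo $N$ is $\one_N$.

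Let $E_k^{\chi_1,\chi_2}$ be the Eisenstein series with $L$-series $L(s,\chi_1)L(s-k+1,\chi_2)$. A \emph{newform} is either a cuspidal newform, or a series $E_k^{\chi_1,\chi_2}$ with $\chi_i$ primitive of conductor $n_i$, which has level $n_1n_2$ (see \cite{W,Y}). We include $E_2^{\one_1,\one_1}$, whose non-holomorphic correction cancels in every modular form built from it.

A normalized eigenform $f$ is a linear combination of forms $f_0(dz)$, where $f_0$ is a newform of some level $N_0$. Comparing Euler products gives
\[
L(f,s)=L(f_0,s)\prod_{(p,\beta)}(1-\beta p^{-s}),
\]
a finite product over some of the non-zero reciprocal roots $\beta$ of the Euler polynomials of $f_0$. We say that these roots have been \emph{removed}. We put $N_f=N_0\prod_{(p,\beta)}p$. If $f$ is an eigenform of level $N$, then $N_f$ divides $N$ and has the same prime factors.

We use the following standard facts, where $\chi$ is the Nebentypus. Every non-zero reciprocal root at $p$ is an algebraic integer dividing $p^{k-1}$. For a cusp form it has absolute value $p^{(k-1)/2}$, except that the value is $p^{(k-2)/2}$ when $p\,\|\,N_0$ and $\chi$ is unramified at $p$. For a cusp form and $p\nmid N_f$, the coefficient $a_p$ lies on the line $\chi(p)^{1/2}\R$.

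Let $L$ be a common multiple of all levels under discussion. For a set $P$ of primes choose $\g_P\in\SL$ congruent to $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ modulo the $P$-part of $L$, and to the identity modulo the rest of $L$. Write $N_{f,P}$ and $\chi_P$ for the $P$-parts of $N_f$ and $\chi$. We abbreviate $\{p\}$ to $p$ in subscripts.

\begin{prop}\label{AL}
Let $f$ be a normalized eigenform. Then $f|\g_P=\lambda_P(f)f^P(z/N_{f,P})$, where $\lambda_P(f)\neq0$ and $f^P$ is the modular form with
\[
L(f^P,s)=L(f_0^P,s)\prod_{(p,\beta),\ p\notin P}\big(1-\overline\chi_P(p)\beta p^{-s}\big)\prod_{(p,\beta),\ p\in P}\big(1-\varepsilon_p\beta^{-1}p^{k-s}\big).
\]
The $\varepsilon_p$ are roots of unity, and $f_0^P$ is the newform that agrees with $f_0\otimes\overline\chi_P$ at indices prime to $P$. In particular $f^P$ is normalized, and its non-constant coefficients are algebraic integers.
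\end{prop}
\begin{proof}
For newforms this is the action of the Atkin--Lehner operators; see \cite[\S1]{AL} and \cite{W,Y}. Let $dN_0\mid L$ and write $d=d_1d_2$, where $d_1$ is the $P$-part. Then $\operatorname{diag}(d,1)\g_P=\g'\operatorname{diag}(d_2,d_1)$, where $\g'\in\SL$ differs from $\g_P$ modulo $N_0$ by a diagonal matrix. If $P'$ is the complement of $P$, this gives
\begin{equation}\label{dilate}
f_0(dz)|\g_P=\overline\chi_P(d_2)\,\overline\chi_{P'}(d_1)\,d_1^{-k}\,(f_0|\g_P)(d_2z/d_1).
\end{equation}
Now sum over the $d$ that occur in $f$.
\end{proof}

When $P$ contains every prime, the cusp is $0$ and we write $f^*$ for $f^P$. In this case $\varepsilon_p=1$. The newform $f_0^*$ is the complex conjugate of $f_0$ if $f_0$ is cuspidal, and $(E_k^{\chi_1,\chi_2})^*=E_k^{\overline\chi_2,\overline\chi_1}$.

The next formula is due to Atkin and Li \cite[\S2]{AL} for cuspidal newforms. We need it for all eigenforms.

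\begin{prop}\label{Up}
Let $f$ be a normalized eigenform, and let $Q=N_{f,p}=p^e>1$. Then
\[
Q\,a_p^e\,\lambda_p(f)=\sum_{b\in(\Z/Q\Z)^*}\chi_p(b)e^{2\pi ib/Q}.
\]
Hence $a_p\ne0$ if and only if $Q=p$ or $\chi_p$ has conductor $Q$.
\end{prop}
\begin{proof}
Apply $\g_p$ to $Qa_p^ef(z)=\sum_{b\bmod Q}f((z+b)/Q)$. The terms with $p\mid b$ add up to a multiple of $f(z/p)$, which becomes a series in $q^{p/Q}$. A term with $p\nmid b$ becomes $\chi_p(b')f((z+b')/Q)$, where $bb'\equiv-1\pmod Q$. Compare the coefficients of $q^{1/Q}$.
\end{proof}

We also need the constant terms of Eisenstein series (see \cite{DK}). For $k\ge2$ and $c>0$, the constant term of the newform $E_k^{\chi_1,\chi_2}$ at $a/c$ is
\begin{equation}\label{const}
\kappa\,\overline\chi_2(a)\prod_pt_p(\ord_pc),\qquad\kappa\ne0.
\end{equation}
Here $t_p(v)=\chi_1(p^{v-\ord_pn_2})$ if $v\ge\ord_pn_2$, and $t_p(v)=0$ otherwise. For $k=1$ one adds a second such term with $\chi_1$ and $\chi_2$ interchanged.

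Replacing $f(z)$ by $f(z)-\beta f(pz)$ changes only $t_p$. It replaces $t_p(v)$ by $t_p(v)-\beta t_p(v-1)$ for $v\ge1$, and it multiplies $t_p(0)$ by $1-\beta\overline\chi_2(p)p^{-k}$. So \eqref{const} applies to every Eisenstein eigenform $f$, and we have:
\begin{itemize}
\item[(C1)] $t_p(0)\neq0$ if and only if $p\nmid n_2$.
\item[(C2)] For $v\ge\ord_pN_f$, we have $t_p(v)\ne0$ if and only if $p\nmid n_1$ and the root $\chi_1(p)$ has not been removed.
\item[(C3)] If $k\ge2$ and $f$ vanishes at $\infty$, then the condition in (C2) fails for some prime $p_0$, and $f$ vanishes at $\g_P$ whenever $p_0\notin P$.
\end{itemize}

Call a series \emph{integral} if its coefficients are algebraic integers.

\begin{prop}[Gauss's lemma]\label{gauss}
Let $u_1,\dots,u_r$ be power series over a number field, each with leading coefficient $1$ and bounded denominators. If $u_1\cdots u_r$ is integral, then so is every $u_i$.
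\end{prop}
\begin{proof}
At a finite place, the least valuation of a coefficient is additive in products. It is at most $0$ for each $u_i$, and it equals $0$ for the product.
\end{proof}

Suppose that $h$ in \eqref{main} vanishes at $\g_P$. By Propositions \ref{AL} and \ref{gauss}, every $f_i|\g_P$ is then integral after division by its leading coefficient.

\section{Properties of Generalized Bernoulli Numbers}\label{sec:bern}
An eigenform with non-zero constant term is a multiple of
\[
G_k^\psi=1+\om(k,\psi)\sum_{j\ge1}\sum_{d\mid j}\psi(d)d^{k-1}q^j,\qquad \om(k,\psi)=-\frac{2k}{B_{k,\psi}}=\frac2{L(1-k,\psi)},
\]
where $\psi$ is its Nebentypus \cite[\S3]{J}. Let $\psi_0$ be the primitive character attached to $\psi$, let $n$ be its conductor, and let $D$ be the product of the other primes in the modulus of $\psi$. Then $N_f=nD$ for $f=G_k^\psi$, and
\begin{equation}\label{imprim}
\om(k,\psi_0)=\om(k,\psi)\prod_{p\mid D}\big(1-\psi_0(p)p^{k-1}\big).
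\end{equation}
We write $G_k=G_k^{\one_1}$ and $\om_k=\om(k,\one_1)$. For $k=2,4,\dots,14$ the values of $\om_k$ are
\[
-24,\quad240,\quad-504,\quad480,\quad-264,\quad65520/691,\quad-24,
\]
and $|\om_{k+2}|<|\om_k|/3$ for $k\ge12$. Note that $A_R=G_2^{\one_R}$.

\begin{prop}\label{values}
The constant term of $G_k^\psi$ at $a/c$ has absolute value
\[
\prod_{p\mid D,\ p\nmid c}\frac{1-1/p}{|1-\psi_0(p)p^{k-1}|}\quad\text{if }n\mid c,\qquad
\frac1{\sqrt n}\prod_{p\mid D}\frac{|1-\psi_0(p)/p|}{|1-\psi_0(p)|}\quad\text{if }k=1,\ (c,nD)=1,
\]
and is zero otherwise. If $k\ge2$ and $n>1$, the leading coefficient $\lambda$ at $0$ satisfies
\begin{equation}\label{lead}
|\lambda|^{-1}=(k-1)!\Big(\frac{nD}{2\pi}\Big)^k|L(k,\psi_0)|\prod_{p\mid D}|1-\psi_0(p)p^{1-k}|.
\end{equation}
\end{prop}
\begin{proof}
At the cusp $0$ the constant of Proposition \ref{AL} for $E_k^{\one_1,\psi_0}$ has absolute value $n^{-1/2}$ (see \cite{Y}). With \eqref{const} this gives the first claim. With \eqref{dilate} it gives $|\lambda|=|\om(k,\psi)|\,n^{-1/2}D^{-1}$. Now use \eqref{imprim} and the functional equation of $L(s,\psi_0)$.
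\end{proof}

The series $G_k^\psi$ is integral exactly when $\om(k,\psi)$ is an algebraic integer.

\begin{prop}[{\cite[\S3]{J}}]\label{forty}
The integral eigenforms $G_k^\psi$ with $k\ge2$ are the following 40.
\begin{enumerate}
\item $G_k$ for $k=4,6,8,10,14$.
\item $A_R=1+wq+\cdots$ for the pairs
\[
\setlength{\arraycolsep}{2.5pt}
\begin{array}{c|ccccccccc|cccccccc}
R&2&6&10&14&26&30&42&70&78&3&5&7&13&15&21&35&39\\\hline
w&24&-12&-6&-4&-2&3&2&1&1&12&6&4&2&-3&-2&-1&-1
\end{array}
\]
\item Thirteen series with $\psi$ primitive of prime conductor $R$. The triple $(R,k,\text{order of }\psi)$ is one of
\[
(3,3,2),\ (3,5,2),\ (5,2,2),\ (5,3,4),\ (5,4,2),\ (7,2,3),\ (7,3,6),\ (13,2,2),\ (13,2,3).
\]
In each case $\om(k,\psi)=2^{k-1}+\psi(2)-w$, with $w$ as in \textup{(2)}.
\item Five series with $\psi$ primitive of conductor $n$, where $(n,k,\om(k,\psi))$ is $(4,3,-4)$, $(8,2,-2)$, $(9,2,\psi(2)-1)$ or $(12,2,-1)$.
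\end{enumerate}
\end{prop}

\begin{prop}\label{wt1}
The primitive odd characters $\psi$ with $\om(1,\psi)$ integral form a finite, effectively computable set.
\end{prop}
\begin{proof}
Let $n$ be the conductor. If $\psi$ is real and $n>4$, then $L(0,\psi)$ is the class number of $\Q(\sqrt{-n})$, which must be $1$ or $2$. These fields were determined by Heegner, Baker and Stark (see \cite[Ch.~5]{B}). If $\psi$ is not real, then $|L(0,\psi)|=\sqrt n\,|L(1,\psi)|/\pi\gg\sqrt n/\log n$ with an effective constant \cite[Theorem 11.4]{MV}. So for large $n$ every conjugate of $\om(1,\psi)$ has absolute value less than $1$.
\end{proof}

There are infinitely many imprimitive $\psi$ with $\om(1,\psi)$ integral, because $1-\psi_0(p)$ can be a unit. We detect these at another cusp.

Fix $B$ larger than every prime in the levels occurring in Propositions \ref{forty} and \ref{wt1}, and larger than $1+|\om(1,\psi)|$ for every $\psi$ in Proposition \ref{wt1}. Let $\F$ be the set of integral $G_k^\psi$ whose level has no prime factor greater than $B$. By \eqref{imprim} this set is finite. Let $M$ be a common multiple of the levels of its members.

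\begin{prop}\label{large}
Let $f=G_k^\psi$ be integral, and let $p>B$ be a prime dividing $N_f$. Then $k=1$ and
\[
f(z)=\frac{\tilde f(z)-\zeta\tilde f(pz)}{1-\zeta},\qquad \zeta=\psi_0(p)\ne1,
\]
where $\tilde f=1+\tilde\om q+\cdots$ is an integral eigenform of level prime to $p$. Moreover
\begin{equation}\label{atp}
f|\g_p=\frac{1-1/p}{1-\zeta}\Big(1-\frac{\tilde\om}{p-1}\,q^{1/p}+\cdots\Big),
\end{equation}
and $\tilde\om/(p-1)$ is not an algebraic integer.
\end{prop}
\begin{proof}
The first claim follows from \eqref{imprim} and the choice of $B$. By \eqref{dilate} we have $(1-\zeta)f|\g_p=\tilde f(z)-p^{-1}\tilde f(z/p)$, which is \eqref{atp}. Finally, $\tilde\om$ divides $\om(1,\psi_0)$, and every conjugate of $\om(1,\psi_0)$ has absolute value less than $p-1$.
\end{proof}

\section{Proof Preliminaries}
We first verify \eqref{family}. For $n=3,7$ we have $\theta_n=G_1^\psi$, with $\psi$ quadratic of conductor $n$. The space of weight $2$ forms on $\Gamma_0(n)$ is one dimensional, so $\theta_n^2=A_n$, and the equality follows. At an inert prime $p$ the reciprocal roots of $\theta_n$ are $1$ and $-1$, and those of $A_n$ are $1$ and $p$. Each form in \eqref{family} is obtained by removing one of these roots, so it is an eigenform of level $np$.

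From now on we scale every form in \eqref{main} to have leading coefficient $1$, and $K\ge2$ is the weight of $h$. An eigenform has a non-zero coefficient of $q$, so at most one factor vanishes at $\infty$. As in \cite{J}, there are two cases.

\begin{case}\label{c1}
One factor $g=\sum c_nq^n$, of weight $l$, vanishes at $\infty$. We write $h=\sum d_nq^n=Fg$, where $F=f_1\cdots f_{r-1}=\sum b_nq^n$ has weight $k=K-l$. By Gauss's lemma, each $f_i$ is an integral series $G_{k_i}^{\psi_i}$.
\end{case}

\begin{case}\label{c2}
No factor vanishes at $\infty$. Then $f_i=G_{k_i}^{\psi_i}$ for all $i$, and $h=G_K^\Psi$.
\end{case}

Theorem \ref{T1} follows from the next two theorems. \emph{Bounded} will always mean bounded by an effectively computable absolute constant.

\begin{theo}\label{TA}
In Case \ref{c1} the weights and levels are bounded, unless the identity is \eqref{family}.
\end{theo}

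\begin{theo}\label{TB}
In Case \ref{c2} the weights and levels are bounded.
\end{theo}

\section{Proof of Theorem \ref{TA}}
Call a prime \emph{exceptional} if it exceeds $B$ and divides the level of one of $f_1,\dots,f_{r-1}$.

\begin{prop}\label{onep}
There is at most one exceptional prime $p$. If it exists, then $g$ and $h$ are Eisenstein series that do not vanish at $\g_p$.
\end{prop}
\begin{proof}
If $h$ vanished at $\g_p$, Gauss's lemma would contradict Proposition \ref{large}. So neither $h$ nor $g$ vanishes there. Since $h$ vanishes at $\infty$, the prime $p$ must be the prime $p_0$ of (C3).
\end{proof}

Thus each $f_i$ either lies in $\F$ or comes from some $\tilde f_i\in\F$ as in Proposition \ref{large}. Let $P$ be the set of all primes that are not exceptional.

\begin{prop}\label{levels}
The numbers $N_{g,P}$ and $N_{h,P}$ are bounded.
\end{prop}
\begin{proof}
The form $F|\g_P$ is a series in $q^{1/M}$. Suppose first that $F$ vanishes at $\g_P$. By Proposition \ref{values}, this happens whenever there is an exceptional prime. Then the order $1/N_{h,P}$ of $h$ at $\g_P$ is at least $1/M$. Also $g|\g_P$ has period $MN_{h,P}$, so $N_{g,P}$ divides $MN_{h,P}$.

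Now suppose that $F$ does not vanish at $\g_P$, so that $P$ contains every prime. Up to a scalar, $g|\g_P$ and $h|\g_P$ agree in all exponents less than $1/M$. If $N_g$ or $N_h$ exceeds $M$, it follows that $N_g=N_h$, and that $g^*$ and $h^*$ have the same coefficient of $q^n$ for $1\le n<N_h/M$. For a prime $\ell\nmid N_h$, the coefficients of $q^\ell$ and $q^{\ell^2}$ determine the weight. Hence $N_h\le M\ell^2$ for every such $\ell$. The least such $\ell$ is $O(\log N_h)$, so $N_h$ is bounded.
\end{proof}

\begin{prop}\label{weights}
The weight $K$, and hence $r$, is bounded.
\end{prop}
\begin{proof}
By Proposition \ref{levels} there is a bounded prime $\ell\nmid N_gN_h$. Write $X\lesssim Y$ if $|X|\le CK^CY$ with $C$ bounded. Up to $q^{\ell^2}$, the coefficients of each $f_i$ are bounded, so those of $F$ and $1/F$ are $\lesssim1$.

Put $\nu=(l-1)/2$ if $g$ is cuspidal, and $\nu=l-1$ otherwise. For $2\le n\le\ell^2$ we have $c_n\lesssim n^\nu$ and $d_n-c_n\lesssim(n-1)^\nu$. The Hecke relations at $\ell^2$ give
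\begin{equation}\label{growth}
\tfrac12\ell^{K-1}\le\big|(d_\ell^2-d_{\ell^2})-(c_\ell^2-c_{\ell^2})\big|\lesssim(\ell^2-1)^\nu=\ell^{\delta\nu},
\end{equation}
where $\delta<2$ depends only on $\ell$. If $g$ is cuspidal, then $\nu<(K-1)/2$, and \eqref{growth} bounds $K$.

If $g$ is Eisenstein and $h$ is cuspidal, then $g=h/F$ gives $\ell^\nu-1\le|c_\ell|\lesssim\ell^{(K-1)/2}$. Again \eqref{growth} bounds $K$.

If both are Eisenstein, then $\ell^{K-1}-\ell^{l-1}-2\le|d_\ell-c_\ell|\lesssim(\ell-1)^{K-1}$, which bounds $K$.
\end{proof}

This proves Theorem \ref{TA} when there is no exceptional prime. Assume for the rest of this section that $p$ is exceptional. Let $g_0$ and $h_0$ be the newforms attached to $g$ and $h$.

Write $h_0=E_K^{\chi_1,\chi_2}$. By Proposition \ref{onep}, (C1) and (C2), the conductor of $\chi_1$ is a power $p^a$ and that of $\chi_2$ is prime to $p$. The same holds for $g_0$, after interchanging its two characters if necessary when $l=1$. The Nebentypus of $F$ is unramified at $p$, so $g_0$ has the same first character $\chi_1$. The $p$-parts of $N_g$ and $N_h$ divide $p^{a+2}$. Hence the next two propositions complete the proof.

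\begin{prop}
The conductor $p^a$ is bounded.
\end{prop}
\begin{proof}
Suppose that $p^a$ is large. Each of $h_0$ and $g_0$ has just one non-zero reciprocal root at $p$. So $N_{h,p}=p^{a+e}$ and $N_{g,p}=p^{a+e'}$ with $e,e'\in\{0,1\}$. Divide the expansions at $\g_p$ by their constant terms. By \eqref{atp} we obtain
\begin{equation}\label{three}
1+\mu_hq^{1/p^{a+e}}+\cdots=\Big(1+\frac{\alpha}{p-1}q^{1/p}+\cdots\Big)\big(1+\mu_gq^{1/p^{a+e'}}+\cdots\big),
\end{equation}
where $\alpha$ lies in a fixed finite set.

By Proposition \ref{AL}, the number $1/\mu_h$ is the product of $\frac12L(1-K,\overline\chi_1\chi_2)$, of $e$ factors $1-\varepsilon p$, and of factors $1-\varepsilon\ell^{K-1}$ at bounded primes $\ell$. Here each $\varepsilon$ is a root of unity. The same description holds for $1/\mu_g$, with $l$ in place of $K$. We use the functional equation, and for $l=1$ the bound $L(1,\chi)\ll\log n$ for $\chi$ of conductor $n$. This gives
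\[
p^e|\mu_h|\ll p^{-a(K-1/2)},\qquad p^{e'}|\mu_g|\gg\frac{p^{-a(l-1/2)}}{\log p^a},\qquad\text{and}\quad |\mu_g|\ll p^{-3/2}\ \text{ if }l\ge2 .
\]
In particular $\mu_h\ne\mu_g$ if $e=e'$.

If $a+\max(e,e')\ge2$, the lowest terms of \eqref{three} force $e=e'$ and $\mu_h=\mu_g$, a contradiction. So $a=1$ and $e=e'=0$, and $\mu_h-\mu_g=\alpha/(p-1)$. The left side is non-zero, so the right side has order of magnitude $1/p$. But the left side is $O(p^{-3/2})$ if $l\ge2$, and its absolute value is $\gg p^{-1/2}/\log p$ if $l=1$.
\end{proof}

\begin{prop}
If $a=0$ and $p$ exceeds an effective constant, then the identity is \eqref{family}.
\end{prop}
\begin{proof}
Let $\tilde g$ and $\tilde h$ be the normalized series obtained from $g$ and $h$ by restoring the roots removed at $p$. They are modular or quasimodular, of bounded weight and level. Let $y$ and $x$ be their constant terms. Define $\tilde f_i$ and $\zeta_i$ by Proposition \ref{large} if $p\mid N_{f_i}$. Otherwise put $\tilde f_i=f_i$ and $\zeta_i=0$. Then
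\[
\tilde h-x\equiv(\tilde g-y)\prod_i\frac{\tilde f_i-\zeta_i}{1-\zeta_i}\pmod{q^p}.
\]
Both sides lie in a computable finite set that does not depend on $p$. So for large $p$ they are equal. Quasimodular forms of different weights are linearly independent, and therefore
\begin{equation}\label{graded}
t^K\tilde h-x=(t^l\tilde g-y)\prod_i\frac{t^{k_i}\tilde f_i-\zeta_i}{1-\zeta_i}
\end{equation}
as polynomials in $t$.

Choose $i$ with $\zeta_i\ne0$, so that $k_i=1$. Setting $t=\zeta_i/\tilde f_i$ gives $\zeta_i^K\tilde h=x\tilde f_i^K$. Hence $x\ne0$ and $\zeta_i^K=1$, and $\tilde f_i^K$ is an eigenform. It vanishes at neither $\infty$ nor $0$. Proposition \ref{trich} below, whose proof is independent of this section, now gives $K=2$ and $\tilde f_i^2=A_n$, where $n$ is prime and $\tilde f_i$ has level $n$.

The character of $\tilde f_i$ is therefore odd and quadratic, so $n\equiv3\pmod4$. The coefficient of $q$ in $\tilde f_i$ is the integer $12/(n-1)$. Hence $n\in\{3,7\}$ and $\tilde f_i=\theta_n$. Since $K=2$, we have $r=2$, $l=1$ and $\zeta_i=-1$. Thus $p$ is inert, and by \eqref{graded} the form $\tilde g$ is a multiple of $\theta_n$.

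Both $g$ and $h$ vanish at $\infty$, so the root $1$ at $p$ has been removed from both. In particular $d_p\in\{0,p\}$. If the root $-1$ had also been removed from $g$, then $c_p$ and $d_p$ would be larger by $1$ than they are in \eqref{family}. This would give $d_p=p+1$. So the identity is \eqref{family}.
\end{proof}

\section{Proof of Theorem \ref{TB}}
Write $N_h=nD$ and $N_i=N_{f_i}=n_iD_i$, as in Section \ref{sec:bern}. In this section all character values are those of the primitive characters.

\begin{prop}\label{trich}
In Case \ref{c2} one of the following holds.
\begin{enumerate}
\item[(a)] All the forms have level $1$.
\item[(b)] $h=A_p=G_1^\psi G_1^{\overline\psi}$, where $\psi$ is primitive of prime conductor $p$.
\item[(c)] $n>1$, so that $h$ vanishes at $0$, and every $N_i$ divides $N_h$.
\end{enumerate}
In \textup{(c)}, each prime factor of $D$ divides exactly one $N_i$.
\end{prop}
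\begin{proof}
Let $p\nmid n$ be prime, and let $c$ be the prime-to-$p$ part of $L$. By Proposition \ref{values}, $h$ does not vanish at $1/c$ or at $1/pc$, so neither does any $f_i$. If $p\mid n_i$, the first cusp forces $k_i=1$ and $N_i$ to be a power of $p$. The second then forces $N_i=p$.

Let $V_i$ be the absolute value of the constant term of $f_i$ at $1/c$. Then $V_i^{-2}$ equals
\[
1\ \text{ if }p\nmid N_i,\qquad p\ \text{ if }p\mid n_i,\qquad \frac{p^2|1-\psi_i(p)p^{k_i-1}|^2}{(p-1)^2}\ \text{ if }p\mid D_i.
\]
These algebraic numbers have $p$-adic valuation $0$, $1$, and at least $2$. Their product over $i$ is the corresponding number for $h$. It has valuation $0$ if $p\nmid D$, and $2$ if $p\mid D$. So if $p\nmid D$, then $p$ divides no $N_i$. If $p\mid D$, there are two possibilities.
\begin{enumerate}
\item[(i)] Exactly one $N_i$ is divisible by $p$. For it, $p\mid D_i$ and $|1-\psi_i(p)p^{k_i-1}|=|1-\Psi(p)p^{K-1}|$.
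\item[(ii)] Two factors have weight $1$ and level $p$, and $|1-\Psi(p)p^{K-1}|=p-1$.
\end{enumerate}
In (ii) we get $K=2$, so there are no other factors, and (b) holds.

Suppose that (ii) never occurs. Then every prime factor of $n_i$ divides $n$. Since $f_i$ does not vanish at $1/n$, we get $n_i\mid n$, and hence $N_i\mid N_h$. If $n>1$ this is (c). If $n=1$, all the characters are trivial, and (i) is impossible because $k_i<K$. Then (a) holds.
\end{proof}

The level $1$ case is known \cite{G00,EL}, and we include a short proof.

\begin{prop}\label{levelone}
In \textup{(a)} we have $K\in\{8,10,14\}$.
\end{prop}
\begin{proof}
By \cite{RS}, $G_K$ has order at most $2$ at $e^{2\pi i/3}$, and its inequivalent zeros are simple. So the factors of weight $4,6,8,10$ or $14$, if there are any, multiply to a single $G_k$ of one of these weights. The other factors are distinct. Merge the former into one factor. If at least two factors remain, then $\om_K=\sum\om_{k_i}$ with distinct $k_i<K$, at most one of which is less than $12$. By the values in Section \ref{sec:bern}, the term of least weight is larger in absolute value than all the others, including $\om_K$, together. This is a contradiction.
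\end{proof}

\begin{prop}
In \textup{(b)} the prime $p$ is bounded.
\end{prop}
\begin{proof}
Let $p>7$. Put $\alpha=1/\om(1,\psi)$, $t=2\re\alpha$, $a_j=\sum_{d\mid j}\psi(d)$ and $\sigma(j)=\sum_{d\mid j}d$. Comparing coefficients gives $t=24|\alpha|^2/(p-1)$ and
\begin{equation}\label{norm}
2\re(\overline\alpha a_j)+\sum_{0<i<j}a_i\overline a_{j-i}=t\sigma(j)\qquad(1\le j<p).
\end{equation}
We combine the equations for $j=2$ and $j=4$, using $\psi(2)^2=2\psi(2)\re\psi(2)-1$. The result is $t(5-4\re\psi(2))=3+2\re\psi(3)$. Hence $1/9\le t\le5$.

Suppose that $\psi$ is real at $2,3,5$ and $7$. Then $j=2,3$ give $\psi(2)=1$, $t=1$ and $\psi(3)=-1$. Next $j=5$ gives $a_5=0$, and $j=7$ gives $a_7=8$, which is impossible.

So $\psi(\ell)$ is not real for some prime $\ell\le7$. Replacing the identity by a Galois conjugate, we may assume that $|\im\psi(\ell)|\ge1/2$. Then \eqref{norm} with $j=\ell$ bounds $\im\alpha$. Therefore $p-1=24|\alpha|^2/t$ is bounded.
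\end{proof}

\begin{prop}\label{casec}
In \textup{(c)} exactly one factor, say $f_1$, vanishes at $0$, and $N_1=N_h$. Both $K$ and $N_h$ are bounded.
\end{prop}
\begin{proof}
Put $N=N_h$. The order of $h$ at $0$ is $1/N$, and a factor that vanishes there has order $1/N_i\ge1/N$. This proves the first claim. By Proposition \ref{values} we have $k_1\ge2$, so $K\ge3$.

We compare the reciprocals of the absolute values of the leading coefficients at $0$. By \eqref{lead}, this number is $\gg(K-1)!(N/2\pi)^K$ for $h$, and it is $\ll(k_1-1)!(N/2\pi)^{k_1}N^{1/4}$ for $f_1$.

For $i\ge2$ it is $\ll N^{k_i-1/2}$. Indeed, if $k_i\ge2$, then $n_i=1$ and the number is $\prod_{p\mid D_i}p(p^{k_i-1}-1)/(p-1)$. If $k_i=1$, it is at most $\sqrt{N_i}$, because $|1-\zeta|\le\sqrt p\,|1-\zeta/p|$ for $|\zeta|=1$.

Put $j=K-k_1\ge r-1$. We obtain
\[
k_1\,j!\,N^{1/4}\le\frac{(K-1)!}{(k_1-1)!}\,N^{1/4}\le C^j
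\]
for an effective absolute constant $C$. So $j$, $k_1$ and $N$ are bounded.
\end{proof}

This completes the proofs of Theorem \ref{TB} and Theorem \ref{T1}.

\section{Proof of Theorem \ref{T2}}
In this section all the forms are eigenforms of one level $N$, all weights exceed $1$, and $r\ge3$. Let $R$ be the product of the primes dividing $N$. Then $R$ divides $N_f$ for each form $f$ in the identity.

\begin{prop}\label{exist}
The five identities \eqref{five} hold.
\end{prop}
\begin{proof}
The form $A_R$ has Atkin--Lehner sign $-1$ at each $p\mid R$. So each of the first four products lies in a known Atkin--Lehner eigenspace of cusp forms. We use the tables \cite{LMFDB}. For $R=2$ and $3$ this eigenspace is spanned by a newform. For $R=6$ it is spanned by a normalized newform and a normalized oldform, whose coefficients of $q^2$ are $-32$ and $40$. The same holds for $R=10$, with coefficients $-16$ and $24$. The two products begin $q-32q^2$ and $q-16q^2$, so they are the newforms.

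The cusps $\pm1/3$ of $\Gamma_0(9)$ have width $1$, and $\chi_9$ takes the two primitive cube roots of unity on the generators of their stabilizers. Also $G_2^{\chi_9}$ has order $1/9$ at $0$. By the valence formula its orders at $\pm1/3$ are $1/3$ and $2/3$, in some order, and conjugating $\chi_9$ interchanges them. The series $E_2^{\chi_3,\chi_3}$ vanishes at $0$ and $\infty$. So the fifth product vanishes at every cusp to at least the order of $\Delta_{6,3}=\eta(z)^6\eta(3z)^6$. The quotient is holomorphic on $X_0(9)$, and hence equals $1$.
\end{proof}

\begin{prop}
No irreducible identity belongs to Case \ref{c2}.
\end{prop}
\begin{proof}
At level $1$, Proposition \ref{levelone} leaves only $G_{14}=G_4^2G_6$, which is reducible. So we are in case (c) of Proposition \ref{trich}, and $D=1$. By Proposition \ref{casec}, we have $f_1=G_{k_1}^\Psi$, and $f_i=G_{k_i}^{\one_R}$ for $i\ge2$. At the cusp $0$ the identity reads
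\[
E_K^{\overline\Psi,\one_1}=E_{k_1}^{\overline\Psi,\one_1}\prod_{i\ge2}\Big(1\pm\frac{\om_{k_i}}{\phi(R)}q^{n/R}+\cdots\Big),
\]
where $\phi$ is Euler's function. Put $j=K-k_1\ge4$. The coefficient of $q^2$ shows that $n=R$, so that $R$ is odd, and that
\[
\phi(R)\,2^{k_1-1}(2^j-1)\le\sum_{i\ge2}|\om_{k_i}|.
\]
The left side is at least $8(2^j-1)$, since $k_1$ is odd when $R=3$. The right side has at least two terms. It is at most $48$ for $j=4$, at most $264$ for $j=6$, and at most $84j$ for $j\ge8$. This is a contradiction.
\end{proof}

We turn to Case \ref{c1}. The factors of $F$ are among those of Proposition \ref{forty}. Let $\psi$ and $\vp$ be the characters of $F$ and $g$ modulo $N$. As in \cite[\S5]{J}, the coefficients of $q^2$, $q^3$ and $q^4$ give
\begin{gather}
d_2=c_2+b_1,\qquad d_3=c_3+b_1c_2+b_2,\label{r23}\\
(2^k\psi(2)-1)\vp(2)2^{l-1}=b_1^2+(2b_1-b_2)c_2-b_1c_3-b_3.\label{r4}
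\end{gather}
If $R$ is odd, then $h$ is cuspidal. This is clear for $R=1$. For odd $R>1$ we have $|b_1|\le6k$ and $k\ge4$, while an Eisenstein $h$ would give $|d_2-c_2|\ge2^{l-1}(2^k-1)-2>6k$.

\begin{prop}[compare \cite{EL}]
No irreducible identity has $R=1$.
\end{prop}
\begin{proof}
Here $F$ is a monomial in $G_4$ and $G_6$ that is not an eigenform, so $k=12$ or $k\ge16$. With $W=84k$ we have $|b_j|\le W^j/j!$ for $j\le3$, because this holds for $G_4$ and $G_6$. So \eqref{r4} and Deligne's bound give
\[
1-2^{-k}\le2^{1-k-l}\Big(W^2+\tfrac16W^3+(4W+W^2)2^{(l-1)/2}+2W3^{(l-1)/2}\Big).
\]
The right side decreases in $k$ and in $l$. It is less than $1/2$ at $(k,l)=(12,20)$, $(16,16)$ and $(20,12)$. Hence $l\le18$ and $K\in\{24,28,30\}$. Then $g$ and $h$ have rational coefficients. But no cuspidal eigenform of level $1$ and weight $24$, $28$ or $30$ is rational.
\end{proof}

\begin{prop}\label{powers}
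Let $F=A_R^m$ with $m\ge2$. Then $(R,m,g)$ is one of
\begin{gather*}
(2,2,\Delta_{10,2}),\quad(3,2,\Phi'_{10,3}),\quad(6,3,\Phi_{6,6}),\quad(10,2,\Phi_{6,10}),\\
(2,3,\Delta_{8,2}),\quad(3,2,\Delta_{6,3}),\quad(10,3,\Phi_{4,10}).
\end{gather*}
In the last three cases $A_Rg$ is an eigenform by \cite{J}, so the identity is reducible.
\end{prop}
\begin{proof}
For $p\mid R$ we have
\begin{equation}\label{Agp}
h|\g_p=(-p)^{-m}A_R(z/p)^m\,g|\g_p.
\end{equation}
Comparing periods gives $N_{g,p}=N_{h,p}=p^e$. The forms $g$ and $h$ have the same Nebentypus, so $d_p^e\lambda_p(h)=c_p^e\lambda_p(g)$ by Proposition \ref{Up}. Hence $c_p=0$ if and only if $d_p=0$, and
\begin{equation}\label{pe}
d_p^e=(-p)^mc_p^e\qquad\text{if $h$ vanishes at }\g_p.
\end{equation}

We claim that $h$ is cuspidal for even $R$ too. Since $d_2-c_2=mw\neq0$, both $c_2$ and $d_2$ are non-zero. If $h$ is Eisenstein, then $|c_2|\in\{1,2^{l-1}\}$ and $|d_2|\in\{1,2^{K-1}\}$. If $|d_2|=2^{K-1}$, then $m|w|$ is within $2^{l-1}$ of $2^{l-1}4^m$. This fails for every $w$ in Proposition \ref{forty}. If $|d_2|=1$, then the prime $p_0$ of (C3) is odd. So $h$ vanishes at $\g_2$, contradicting \eqref{pe}. This proves the claim. Since $A_R$ vanishes at no cusp, $g$ is cuspidal as well.

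Suppose that $e\ge2$ and $c_p\ne0$. Then $\vp_p$ has conductor $p^e$, so $|d_p/c_p|=p^m$, contradicting \eqref{pe}. Therefore
\begin{equation}\label{dp}
d_p=(-p)^mc_p\qquad\text{for all }p\mid R.
\end{equation}

\emph{Even $R$.} By \eqref{dp}, the number $c_2=mw/((-2)^m-1)$ is an integer. Since $w\mid24$, this forces $m\in\{2,3\}$ and $3\mid w$. Then \eqref{r4} gives the following values of $(c_2,c_3)$.
\[
\begin{array}{c|cccc}
&R=2&R=6&R=10&R=30\\\hline
m=2&(16,-156)&(-8,-69)&(-4,-26)&(2,1)\\
m=3&(-8,12)&(4,-9)&(2,-8)&(-1,1)
\end{array}
\]
When $3\mid R$, each of $c_3$ and $d_3$ is zero or divides a power of $3$. This excludes $c_3=-69$. It also excludes $R=30$, where \eqref{r23} gives $d_3=28$ for both values of $m$.

For odd $j\ge3$ we have $c_{j+1}=c_2c_{(j+1)/2}$ and $d_{j+1}=d_2d_{(j+1)/2}$. So the coefficient of $q^{j+1}$ in $h=Fg$ expresses $b_1c_j$ in terms of earlier coefficients. Thus $F$ and $c_2$ determine $g$, as in \cite[\S5]{J}. By Proposition \ref{exist} and \cite{J}, the five remaining entries are realized by the forms listed.

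\emph{Odd $R$.} If $e\ge2$ for some $p$, the second coefficients in \eqref{Agp} give $c_2=d_2$, which is false. So $N_g=R$. The numbers $c_2$ and $d_2$ lie on the line $\vp(2)^{1/2}\R$ and differ by $mw$, so $\vp(2)=1$. Let $s=1$ if $3\mid R$, and $s=4$ otherwise. Put
\[
T=\frac{4^m-1}{mw},\qquad U=1+\frac{(m-1)w}2,\qquad J=s+(2m-3)w+\frac{(m-1)(m-2)w^2}6 .
\]
Dividing \eqref{r4} by $mw$ gives
\begin{equation}\label{TUJ}
2^{l-1}T+J+Uc_2+c_3=0.
\end{equation}
With $X=2^{(l-1)/2}\ge\sqrt2$, Deligne's bound gives $|c_2|\le2X$ and $|c_3|\le\sqrt3X^2$.

If $w<0$, we get $|T|\le\sqrt3+\sqrt2|U|+\max(J,0)/2$. For $m=2$ this fails for each of $R=15,21,35,39$. For $m\ge3$ it fails because $|T|\ge(4^m-1)/(3m)$, $|U|\le(3m-5)/2$ and $J\le1+3(m-1)(m-2)/2$.

If $w>0$, we get $(T-\sqrt3)X^2-2UX+J\le0$, and hence $(T-\sqrt3)J\le U^2$. For $m\ge3$ we have $U^2\le3J$, so $T<5$, which forces $m=3$ and $R\le5$. The inequality fails for $(R,m)=(5,3)$ and $(13,2)$. Four cases remain.

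For $(R,m)=(7,2)$, equation \eqref{TUJ} is $15\cdot2^{l-4}+8=-3c_2-c_3$. Deligne's bound gives $l\le5$. The cusp forms with $\vp(2)=1$ and $l=3,4,5$ have $(c_2,c_3)=(-3,0)$, $(-1,-2)$ and $(1,0)$. None is a solution.

For $(R,m)=(5,2)$, the equation is $5\cdot2^{l-3}+10=-4c_2-c_3$. Here $\vp$ is trivial, and Deligne's bound gives $l\le8$. For $l=4$ and $6$ we have $(c_2,c_3)=(-4,2)$ and $(2,-4)$, which are not solutions. For $l=8$ we would need $c_2<-19$, whereas $c_2$ is $-14$ or $10\pm2\sqrt{19}$ \cite{LMFDB}.

For $R=3$ we have $l\ge6$. Combining \eqref{r23}, \eqref{dp} and \eqref{TUJ} gives
\[
c_3=15-3\cdot2^{l-5}\quad(m=2),\qquad 41c_3=9(7\cdot2^{l-4}-55)\quad(m=3).
\]
Since $c_3$ is rational and non-zero, $|c_3|=3^{\lfloor(l-1)/2\rfloor}$. For $m=2$ this leaves $l=6$ and $l=10$, which give $\Delta_{6,3}$ and $\Phi'_{10,3}$. For $m=3$ we need $2^{l-5}\equiv1\pmod{41}$. So $l\ge25$, and then $c_3$ is too large.
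\end{proof}

It remains to treat the case where $F$ has factors from (3) or (4) of Proposition \ref{forty}. Call these factors \emph{ramified}. Let $m\ge0$ be the number of factors $A_R$. If the ramified factors have conductors $n_i$, then the orders at $0$ satisfy
\begin{equation}\label{orders}
\frac1{N_h}=\sum_i\frac1{n_i}+\epsilon,\qquad\epsilon\in\Big\{0,\frac1{N_g}\Big\},
\end{equation}
where $\epsilon$ is the order of $g$. Recall that $R\mid N_h$.

\begin{prop}
No irreducible identity has a ramified factor of prime conductor.
\end{prop}
\begin{proof}
Let $f=G_j^\chi$ be such a factor. By \eqref{orders} it is the only ramified factor, so $m\ge1$. Also $N_h=R$ and $\epsilon=0$. Hence $g=E_l^{\vp,\one_1}$ with $\vp$ modulo $R$. Apply Gauss's lemma at $0$. If $\vp$ is primitive, then $(l,\vp)$ occurs in Proposition \ref{forty}(3). If $\vp=\one_R$, then $l\ge4$ and $\om_l/(1-R^l)$ is an integer, so $(R,l)=(3,4)$.

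For $R=3$ the product $fg$ is an eigenform by \cite{J}, unless $(j,l)=(5,4)$. In that case $fg=A_3\Delta_{7,3}$, because $G_5^{\chi_3}=A_3G_3^{\chi_3}$.

For $R>3$, Proposition \ref{forty}(3) gives
\[
d_2=\chi(2)+\vp(2)+\big(2^{j-1}+2^{l-1}+(m-1)w\big).
\]
Both $d_2$ and $\chi(2)+\vp(2)$ lie on the line $(\chi\vp)(2)^{1/2}\R$, and the last term is positive. So $(\chi\vp)(2)=1$. For $R=5$ and $7$ the product $fg$ is then an eigenform by \cite{J}, with two exceptions. If $R=5$ and $j=l=4$, then $fg=A_5\Delta_{6,5}$, because $G_4^{\chi_5}=A_5G_2^{\chi_5}$. If $R=7$ and $j=l=3$, then $fg=q+3q^2+6q^3+\cdots$, which equals $A_7\Delta_{4,7}$ by the valence formula.

In the three exceptional cases, $h$ is $A_R^{m+1}$ times $\Delta_{7,3}$, $\Delta_{6,5}$ or $\Delta_{4,7}$. This contradicts Proposition \ref{powers}.

For $R=13$ we have $\vp=\overline\chi$, and $fg$ is $q+4q^3-4q^4+\cdots$ or $q+q^2+q^3-3q^4+\cdots$. Write $A_{13}^m=\sum e_iq^i$. Then $e_2>e_1>0$ and $e_3-e_1^2\ge4$. So $d_4-d_2^2$ is at least $4e_1$ or $e_2-e_1$, respectively. But it must equal $-2^{K-1}$.
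\end{proof}

\begin{prop}
The only irreducible identity with a ramified factor is the last one in \eqref{five}.
\end{prop}
\begin{proof}
We may assume that the ramified factors all come from Proposition \ref{forty}(4).

\emph{$R=6$.} The factor of conductor $12$ has order $1/3$ at $\g_3$, and $h$ has order at most $1/3$ there. So this factor occurs once, $m\ge1$, $N_{g,3}=N_{h,3}=3$, and $g$ does not vanish at $\g_3$. By (C2), we have $c_2=\pm1$. Then $d_2$ is $-12m$ or $-12m-2$, and neither divides a power of $2$.

\emph{$R=3$.} By \eqref{orders} we have $N_h\in\{3,9\}$, so $N_g\mid9$.

Suppose that $N_h=9$. Then there is one ramified factor $G_2^\chi$, and $\epsilon=0$ and $m\ge1$. So $g_0=E_l^{\vp_0,\one_1}$. Up to a scalar, $g$ has an expansion $1+\mu q^{1/9}+\cdots$ at $0$, and $\mu$ is integral. By Proposition \ref{AL}, $\mu$ is one of
\[
0,\qquad\om(l,\overline\vp)\ \text{ with $\vp$ of conductor }9,\qquad-\tfrac12\om(l,\chi_3),\qquad\frac{\om_l}{2(3^l-1)}.
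\]
Hence $|\mu|\le9/2$. The second coefficient at $0$ gives $\overline d_2=2+\overline\chi(2)+\mu$, while $d_2=c_2+\chi(2)-1+12m$. So $\overline\mu=2^{l-1}+\vp(2)+12m-3$ has absolute value at least $10$, a contradiction.

Suppose that $N_h=3$. By \eqref{orders} there are at least two ramified factors. The order of $h$ at $\pm1/3$ is $1$. By the orders found in Proposition \ref{exist}, the ramified factors are exactly $G_2^{\chi_9}$ and $G_2^{\overline\chi_9}$, and $g$ does not vanish at $\pm1/3$. Also $\epsilon=1/9$. By \eqref{const}, $g$ is $E_l^{\chi_3,\chi_3}$ or $E_l^{\one_3,\chi_3}$. The coefficient $c_2^*$ of $q^2$ in $g^*$ is then $-1-2^{l-1}$ or $2^{l-1}-1$. The expansion of $h$ at $0$ has no term $q^{4/9}$, so $3+c_2^*=0$. Hence $g=E_2^{\chi_3,\chi_3}$, and irreducibility gives $m=0$.

\emph{$R=2$.} Let $G_3^{\chi_4}$ occur $j$ times, and $G_2^{\chi_8}$ occur $j'$ times. By \eqref{orders}, both $N_h$ and $N_g$ divide $8$. If $\epsilon=0$, then \eqref{const} shows that $g$ vanishes at $1/4$ and that $c_2\in\{0,2^{l-1}\}$.

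Suppose that $j+j'=1$ and $\epsilon=0$. Then $m\ge1$ and $d_2=c_2+\om+24m\ge20$, where $\om\in\{-2,-4\}$. Since $d_2$ is a power of $2$, we have $8\mid c_2+\om$. So $c_2+\om=0$ and $d_2=24m$, a contradiction.

In all other cases $N_h\le4$, so $h$ has order $1$ at $1/4$. The form $G_2^{\chi_8}$ has order at least $1/2$ there, so $j'\le2$. If $j'=2$, then $g$ does not vanish at $1/4$. This forces $N_g=8$ and $\epsilon=1/8$, contradicting \eqref{orders}.

If $j'=1$, then $\epsilon=1/8$ and $\vp$ has conductor $8$. So $g$ is a newform that vanishes at $0$ and $\infty$, and it is cuspidal. The second coefficient at $0$ gives $2+\overline c_2=0$. Since $|c_2|=2^{(l-1)/2}$, we get $g=\Delta_{3,8}$.

If $j'=0$, then $N_h=2$, and $(j,\epsilon)$ is $(1,1/4)$ or $(2,0)$. In the first case the same argument gives $4+\overline c_2=0$ and $g=\Delta_{5,4}$. In the second case $g$ does not vanish at $1/2$, because $G_3^{\chi_4}$ has order $1/2$ there and $h$ has order $1$. So $g=E_l^{\one_2,\one_2}$ and $d_2=24m-8$. As $h$ is a cusp form of level $2$, we have $|d_2|\ge2^{K/2-1}=2^{m+2+l/2}$. This forces $l=2$.

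Each of $G_2^{\chi_8}\Delta_{3,8}$, $G_3^{\chi_4}\Delta_{5,4}$ and $G_3^{\chi_4}E_2^{\one_2,\one_2}$ is an eigenform by \cite{J}. So these identities are reducible.
\end{proof}

We have shown that every irreducible identity with $r\ge3$ appears in \eqref{five}. A reducible identity has a proper subproduct that is itself an irreducible identity. No proper subproduct in \eqref{five} occurs in \eqref{five} or in Johnson's list, so all five are irreducible. Substituting the 66 irreducible identities into one another gives Table \ref{list}. This proves Theorem \ref{T2}.

\section{Eigenform Product Identities}\label{sec:list}
The series $E_k^{\chi_1,\chi_2}$ and $G_k^\psi$ are defined in Sections \ref{sec:prelim} and \ref{sec:bern}. The characters $\chi_3,\chi_4,\chi_5,\chi_8$ are the quadratic characters of discriminant $-3,-4,5,8$, and $\chi_9$ is a cubic character modulo $9$.

We write $\Delta_{k,N}$ for the unique normalized cusp form of weight $k$ and level $N$ whose character is trivial (for even $k$) or quadratic of conductor $N$ (for odd $k$). The other newforms used have trivial character and begin as follows.
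\begin{align*}
\Phi_{14,2}&=q+64q^2+1236q^3+\cdots,&\Phi_{10,3}&=q+18q^2+81q^3+\cdots,\\
\Phi'_{10,3}&=q-36q^2-81q^3+\cdots,&\Phi_{14,3}&=q-12q^2-729q^3+\cdots,\\
\Phi_{6,6}&=q+4q^2-9q^3+\cdots,&\Phi_{12,6}&=q-32q^2+243q^3+\cdots,\\
\Phi_{4,10}&=q+2q^2-8q^3+\cdots,&\Phi_{6,10}&=q-4q^2-26q^3+\cdots,\\
\Phi_{10,10}&=q-16q^2+46q^3+\cdots.
\end{align*}
In Table \ref{list} we use the abbreviations
\[
u=G_3^{\chi_4},\quad v=G_2^{\chi_8},\quad e=E_2^{\one_2,\one_2},\quad u_k=G_k^{\chi_3},\quad e_k=E_k^{\chi_3,\one_1},
\]
and $Y$ stands for the three factors $G_2^{\chi_9}G_2^{\overline\chi_9}E_2^{\chi_3,\chi_3}$. As before, $R$ is the product of the primes dividing the level.

\begin{table}[ht]
\caption{Identities with at least three factors and all weights greater than $1$}\label{list}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|l|c|}
\hline
$R$&$h$&\multicolumn{1}{c|}{Factorizations}&Number\\
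\hline\hline
1&$G_{14}$&$G_4^2G_6$&1\\
1&$\Delta_{20,1}$&$G_4^2\Delta_{12,1}$&1\\
1&$\Delta_{22,1}$&$G_4G_6\Delta_{12,1}$&1\\
1&$\Delta_{26,1}$&$G_4^2\Delta_{18,1}$,\ $G_4G_6\Delta_{16,1}$,\ $G_4G_{10}\Delta_{12,1}$,&5\\
&&$G_6G_8\Delta_{12,1}$,\ $G_4^2G_6\Delta_{12,1}$&\\
\hline
2&$\Delta_{8,2}$&$u^2e$,\ $uv\Delta_{3,8}$&2\\
2&$\Delta_{10,2}$&$A_2u\Delta_{5,4}$,\ $A_2u^2e$,\ $A_2uv\Delta_{3,8}$&3\\
2&$\Phi_{14,2}$&$A_2^2\Delta_{10,2}$,\ $A_2^3\Delta_{8,2}$,\ $A_2^3u\Delta_{5,4}$,\ $A_2^3u^2e$,\ $A_2^3uv\Delta_{3,8}$&5\\
\hline
3&$\Delta_{6,3}$&$Y$&1\\
3&$\Delta_{8,3}$&$A_3u_3e_3$,\ $A_3Y$&2\\
3&$\Phi_{10,3}$&$A_3^2\Delta_{6,3}$,\ $A_3u_3e_5$,\ $A_3u_5e_3$,\ $A_3^2u_3e_3$,\ $A_3^2Y$&5\\
3&$\Phi_{14,3}$&$A_3^2\Phi'_{10,3}$&1\\
\hline
5&$\Delta_{6,5}$&$A_5G_2^{\chi_5}E_2^{\chi_5,\one_1}$&1\\
\hline
6&$\Phi_{12,6}$&$A_6^3\Phi_{6,6}$&1\\
\hline
10&$\Phi_{10,10}$&$A_{10}^2\Phi_{6,10}$,\ $A_{10}^3\Phi_{4,10}$&2\\
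\hline
\end{tabular}
\end{table}

\begin{rmk}\label{last}
Theorem \ref{T1} reduces the list of identities with a factor of weight $1$, or with unequal levels, to a finite computation. We have not carried out that computation. The finite set does reach beyond level $21$, the largest level in \cite{J}. For example, let $\psi$ have order $22$ modulo $23$. Then $G_1^\psi\cdot\eta(z)\eta(23z)$ is a cusp form of weight $2$ and level $23$ whose character has order $11$. That space is one dimensional, so the product is an eigenform.
\end{rmk}

\end{document}
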